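\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Order of Distortion under the Equilateral Triangle Skew Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar homeomorphism that sends equilateral triangles to triangles of skew at most $\sigma$ distorts circles by a factor of at most $\sigma(2\sigma+1)^2$, and the exponent three is optimal. In higher dimensions the optimal exponent is two. We also deduce quasiconformality from a skew bound for any one shape of triangle, and from a pointwise skew bound.
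\end{abstract}

\maketitle

\section{Introduction}

Among the many ways to recognize a quasiconformal mapping, the most elementary compare the distances between a few points with the distances between their images. This paper asks how much control one gets from the vertices of equilateral triangles. We measure that control by the quantities in the metric definition of quasiconformality; see \cite{Hub} and \cite{V1} for the general theory.

\begin{definition}\label{def:metric}
Let $f:U\to V$ be a homeomorphism of plane domains. For $z\in U$ and $0<r<\dist(z,\C\setminus U)$ put
$$M(z,r)=\max_{|w-z|=r}|f(w)-f(z)|,\qquad m(z,r)=\min_{|w-z|=r}|f(w)-f(z)|,$$
and let $H_f(z)=\limsup_{r\to0}M(z,r)/m(z,r)$. We call $f$ $K$-quasiconformal when $H_f$ is bounded on $U$ and $H_f\le K$ almost everywhere.
\end{definition}

For a closed triangle $T\subset U$, let $\sk(f(T))$ be the ratio of the largest to the smallest of the three distances between the images of its vertices. Hubbard \cite{Hub} proved that $f$ is quasiconformal if this ratio is bounded over all triangles whose own skew is at most $\sqrt{7/3}$, and he asked if equilateral triangles are enough. The condition in question is
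\begin{equation}\label{eq:skew}
\sk(f(T))\le\sigma\quad\text{for every closed equilateral triangle }T\subset U.
\end{equation}
Aramayona and Ha\"{\i}ssinsky \cite{AH} gave a positive answer for $\sigma$ near $1$. Ackermann, Ha\"{\i}ssinsky and Hinkkanen \cite{AHH} did so for all $\sigma$, by bounding $M(z,r)/m(z,r)$ in terms of $\sigma$ for all admissible $z$ and $r$. Their proof yields a bound of order $\sigma^{2^{19}+10}$, and it was adapted to hyperbolic triangles by Ackermann and Fletcher \cite{AF}. The sharp bound for $H_f$ \emph{almost everywhere} was also found in \cite{AHH}. It is
\begin{equation}\label{eq:K}
K(\sigma)=\frac{\sigma^2-1+\sqrt{\sigma^4+\sigma^2+1}}{\sqrt3\,\sigma}.
\end{equation}
When $U=\C$, classical distortion theory turns \eqref{eq:K} into another bound for $M/m$, which is good near $\sigma=1$ but grows exponentially in $\sigma$.

Our main result is the following.

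\begin{theorem}\label{thm:main}
Let $f:U\to V$ be a homeomorphism of plane domains satisfying \eqref{eq:skew}. Then for all $z\in U$ and $0<r<\dist(z,\C\setminus U)$,
$$M(z,r)\le\sigma(2\sigma+1)^2\,m(z,r/\sqrt2)\le\sigma(2\sigma+1)^2\,m(z,r).$$
\end{theorem}

Let $H(\sigma)$ denote the supremum of $M(z,r)/m(z,r)$ over all $U$, $f$, $z$ and $r$ as in Theorem \ref{thm:main}. Since $K(\sigma)$ grows linearly, one might expect the same of $H(\sigma)$. In fact the cubic growth in Theorem \ref{thm:main} cannot be improved, and we can give the size of $H(\sigma)$ over the whole range of $\sigma$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that
$$c(\sigma^3-1)\le H(\sigma)-1\le C(\sigma^3-1)\qquad\text{for all }\sigma\ge1.$$
Moreover, for each $\sigma\ge1$ there is an orientation-preserving homeomorphism $f:\C\to\C$ which satisfies \eqref{eq:skew} and has $H_f(0)-1\ge c(\sigma^3-1)$.
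\end{theorem}

We do not determine the exact value of $H(\sigma)$. In dimensions three and higher the bound $\sigma^3$ was proved in the appendix of \cite{AHH}. Our appendix shows that the true order there is $\sigma^2$.

The next two results weaken the hypothesis \eqref{eq:skew}. The first allows any one shape of triangle and asks for only one inequality between two of its sides.

\begin{theorem}\label{thm:shape}
For each $\lambda\in\C\setminus\R$ there is an integer $N(\lambda)$ with the following property. Let $f:U\to V$ be a homeomorphism of plane domains such that
$$|f(c)-f(b)|\le\sigma|f(a)-f(b)|$$
for every closed triangle in $U$ with vertices $a$, $b$ and $c=b+\lambda(a-b)$. Then $M(z,r)\le(2\sigma+1)^{N(\lambda)}m(z,r)$ for all $z\in U$ and $0<r<\dist(z,\C\setminus U)$. Hence $f$ is quasiconformal.
\end{theorem}

No real $\lambda$ has this property, since all affine homeomorphisms then satisfy the hypothesis with $\sigma=|\lambda|$. Compare the discussion of the midpoint condition in Aseev \cite{As}.

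The second result removes uniformity. Let $s(f,z)$ be the upper limit of $\sk(f(T))$ as $T$ runs over the equilateral triangles \emph{with a vertex at $z$} and $\diam T\to0$. This is the exact counterpart of $H_f(z)$.

\begin{theorem}\label{thm:point}
Let $f:U\to V$ be an orientation-preserving homeomorphism of plane domains. Suppose that $s(f,z)<\infty$ outside a countable union of compact sets of finite length, and that $s(f,z)\le\sigma$ almost everywhere. Then $f$ is $K(\sigma)$-quasiconformal.
\end{theorem}

This contains \cite[Theorem 2]{AHH}, where every point is assumed to have a neighborhood in which the skew is bounded over all equilateral triangles.

\section{Proof of the Main Theorem}

We fix the following notation and record two standard facts.
\begin{enumerate}
\item $D(z,r)$ is the closed disk with center $z$ and radius $r$, its boundary is $C(z,r)$, and $\Delta=D(0,1)$. A curve is a continuous image of a compact interval. Sums of sets are Minkowski sums.
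\item We write $\omega=e^{i\pi/3}$ and $\eta=\omega^2$, so that $\omega+\bar\omega=1$ and $1+\eta+\eta^2=0$. The two equilateral triangles with side $[a,b]$ have third vertices $\omega a+\bar\omega b$ and $\omega b+\bar\omega a$.
\item $\F_\sigma$ is the class of homeomorphisms of plane domains satisfying \eqref{eq:skew}. It is preserved by composition with similarities on either side.
\item A homeomorphism $f$ of plane domains is open, so $|f|$ obeys the maximum principle.
\item\label{it:brouwer} By Brouwer's fixed point theorem, a continuous map $\R^2\to\R^2$ at bounded distance from a linear isomorphism is surjective.
\end{enumerate}

As in \cite{AHH}, we start from the preimage of a line segment, which is a curve on which $f$ is small. We then spread this smallness to the third vertices of equilateral triangles. For $A\subset\Delta$ define
$$\Phi(A)=(\omega A+\bar\omega A)\cap\Delta .$$
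This set consists of $A$ and of the points of $\Delta$ that form an equilateral triangle with two points of $A$. Each use of $\Phi$ costs one power of $\sigma$, so we must fill the disk in three steps, however wild the curve may be.

\begin{proposition}\label{prop:three}
If $E\subset\Delta$ is a curve with $0\in E$ and $\diam E\ge1/\sqrt2$, then $\Phi^3(E)=\Delta$.
\end{proposition}

Let us see first how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize so that $z=f(z)=0$ and $r=1$. Let $0<t\le1$. The open disk of radius $m(0,t)$ about $0$ misses the boundary of $f(D(0,t))$, so $D(0,m(0,t))\subset f(D(0,t))$. Consequently $m(0,t)\le m(0,1)$, and
\begin{equation}\label{eq:arc}
\text{some arc in $D(0,t)$ from $0$ to $C(0,t)$ is mapped onto a radius of $D(0,m(0,t))$.}
\end{equation}
Let $E$ be this arc for $t=1/\sqrt2$, and write $m=m(0,1/\sqrt2)$.

If $a$, $b$ and $c=\omega a+\bar\omega b$ lie in $\Delta$, then so does the triangle they span, and therefore
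\begin{equation}\label{eq:step}
|f(c)|\le\min\{|f(a)|,|f(b)|\}+\sigma|f(a)-f(b)|.
\end{equation}
For $a,b\in E$ the points $f(a)$ and $f(b)$ lie on one radius of $D(0,m)$, so the right side is at most $\sigma m$. Thus $|f|\le\sigma m$ on $\Phi(E)$. For any $A\subset\Delta$, \eqref{eq:step} gives $\sup_{\Phi(A)}|f|\le(2\sigma+1)\sup_A|f|$. Hence $|f|\le\sigma(2\sigma+1)^2m$ on $\Phi^3(E)=\Delta$.
\end{proof}

\section{Construction of the Three Generations of Triangles}

We deduce Proposition \ref{prop:three} from a statement about sums in which the intermediate points need not stay in $\Delta$.

\begin{proposition}\label{prop:sum}
Let $E$ be a curve of diameter $1/\sqrt2$ and let $X=E+\eta E+\eta^2E$. Then $\Delta\subset X+X$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:three} assuming Proposition \ref{prop:sum}]
Passing to a subcurve through $0$, we may assume that $\diam E=1/\sqrt2$. Note that $\eta X=X$.

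\medskip
{\bf Step 1: $X\cap\Delta\subset\Phi^2(E)$.}

Let $x=a_0+\eta a_1+\eta^2a_2\in\Delta$ with $a_j\in E$, and put $p=\omega a_1+\bar\omega a_0$ and $q=\omega a_0+\bar\omega a_2$. Then
$$x=\omega p+\bar\omega(\bar\omega a_2)=\omega(\omega a_1)+\bar\omega q .$$
Both $\bar\omega a_2$ and $\omega a_1$ lie in $\Phi(E)$, because $0\in E$. So it suffices to show that $p$ or $q$ lies in $\Delta$. We have $|p|=|a_1-\omega a_0|$ and $|q|=|a_2-\bar\omega a_0|$.

Multiply all points by a complex number of modulus $\sqrt2$, so that $a_0$ becomes a number $c\in[0,1]$. The mutual distances of $0,c,a_1,a_2$ are now at most $1$, and we must show that $|a_1-\omega c|\le\sqrt2$ or $|a_2-\bar\omega c|\le\sqrt2$. Since $|a_1-a_2|\le1$, we have $\im a_1\ge-1/2$ or $\im a_2\le1/2$. These cases are symmetric under conjugation, so assume the first. Reflection in the line $\re z=c/2$ exchanges $0$ and $c$ and fixes $\omega c$. We may therefore assume that $a_1=s-it$ with $s\ge c/2$, $t\le1/2$ and $|a_1|\le1$. Then
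$$|a_1-\omega c|^2=\Big(s-\frac c2\Big)^2+\Big(t+\frac{\sqrt3\,c}2\Big)^2=|a_1|^2+c^2-c(s-\sqrt3\,t).$$
If $s\ge\sqrt3\,t$, the last expression is at most $2$. Otherwise $0<t\le1/2$ and $c/2\le s<\sqrt3/2$, and the middle expression is at most
$$\tfrac14(\sqrt3-c)^2+\tfrac14(1+\sqrt3\,c)^2=1+c^2\le2 .$$

\medskip
{\bf Step 2: Every $u\in\Delta$ is a sum of two points of $X\cap\Delta$.}

By Proposition \ref{prop:sum}, $u=x+y$ where $x=\sum_{j=0}^2\eta^ja_j$, $y=\sum_{j=0}^2\eta^jb_j$ and $a_j,b_j\in E$. The difference $x-y$ is the sum of the three vectors $d_j=\eta^j(a_j-b_j)$, each of length at most $1/\sqrt2$. Exchanging $a_j$ with $b_j$ reverses $d_j$ and leaves $u$ unchanged.

We choose the signs in a standard way. Among three lines through the origin, two make an angle of at most $\pi/3$. So for some $j\ne k$ one of the vectors $d_j\pm d_k$, call it $d$, has length at most $1/\sqrt2$. If $d_l$ is the remaining vector, then one of $d\pm d_l$ has length at most $1$, by the parallelogram law. We can thus arrange that $|x-y|\le1$. As $|x+y|\le1$ too, both $x$ and $y$ lie in $\Delta$.

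\medskip
{\bf Step 3: Every $w\in\Delta$ lies in $\Phi^3(E)$.}

Write $-w=x+y$ with $x,y\in X\cap\Delta$. Then $w=\omega(\eta x)+\bar\omega(\eta^2y)$, and both $\eta x$ and $\eta^2y$ lie in $X\cap\Delta\subset\Phi^2(E)$.
\end{proof}

\section{Proof of Proposition \ref{prop:sum}}

We compare two estimates for the area of $X$. The first comes from a covering of the plane by copies of $X$, and the second from a packing. For $v\ne0$ let $\Lambda_v=(1-\eta)v\,\Z[\eta]$. The translates by $\Lambda_v$ of the regular hexagon with vertices $\pm\eta^jv$ tile the plane, so the torus $\C/\Lambda_v$ has area $\frac{3\sqrt3}2|v|^2$.

Sums of plane continua running in different directions are known to have interior points; see \cite{BJJ}. We need a quantitative version.

\begin{lemma}\label{lem:cover}
For every curve $E$ we have $\area(E+\eta E+\eta^2E)\ge\frac{3\sqrt3}2(\diam E)^2$.
\end{lemma}

\begin{proof}
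Since $1+\eta+\eta^2=0$, translating $E$ does not change $X=E+\eta E+\eta^2E$. So we may take a path $\gamma:[0,1]\to E$ with $\gamma(0)=0$ and $\gamma(1)=v$, where $|v|=\diam E>0$. The hexagon $P$ with vertices $\pm\eta^jv$ is a union of three rhombi, and the formula
$$h\big((s\eta^j+t\eta^{j+1})v\big)=\eta^j\gamma(s)+\eta^{j+1}\gamma(t),\qquad s,t\in[0,1],\quad j=0,1,2,$$
defines a continuous map $h:P\to X$. The sides of $P$ are parametrized by $z=(\eta^j+t\eta^k)v$, where $j\ne k$ and $t\in[0,1]$. There $h(z)-z=\eta^k(\gamma(t)-tv)$, which does not depend on $j$ and vanishes at the vertices. Thus $h(z)-z$ agrees at corresponding points of opposite sides, and it extends to a continuous $\Lambda_v$-periodic function on $\C$. The extended map $h$ is surjective by fact (\ref{it:brouwer}) of Section 2. Hence $X+\Lambda_v=\C$, which gives the bound.
\end{proof}

The second lemma is in the spirit of the theorems on chords of plane continua (see Hopf \cite{Hopf}), with a wallpaper group in place of a single translation.

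\begin{lemma}\label{lem:pack}
Let $X\subset\C$ be compact and path-connected, with $0\in X$ and $\eta X=X$. If $u\notin X+X$, then $\area(X)<\frac{3\sqrt3}4|u|^2$.
\end{lemma}

\begin{proof}
For $v\ne0$, the maps
$$z\mapsto\eta^kz+\tau,\qquad z\mapsto v-\eta^kz+\tau\qquad(k=0,1,2,\quad\tau\in\Lambda_v)$$
form a discrete group $G(v)$ of orientation-preserving isometries, because $\eta v\equiv v$ modulo $\Lambda_v$. We have $u\ne0$, and we put $G=G(u)$. The stabilizer $G_0$ of the origin is generated by $\rho(z)=\eta z$. We claim that
\begin{equation}\label{eq:pack}
hX\cap X=\emptyset\quad\text{for all }h\in G\setminus G_0 .
\end{equation}
Granting this, $X$ and $u-X$ project injectively onto disjoint compact subsets of $\C/\Lambda_u$. The torus is connected, so these sets omit a nonempty open set. Then $2\area(X)<\frac{3\sqrt3}2|u|^2$, as required.

Suppose that \eqref{eq:pack} fails.

\medskip
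{\bf Step 1: There are a path-connected set $Y$ with $0\in Y=\rho Y\subset X$ and an element $g\in G\setminus G_0$ such that $gY$ meets $Y$, and such that $\Gamma=\langle\rho,g\rangle$ contains every $h\in G$ for which $hY$ meets $Y$.}

Choose a path $\beta:[0,1]\to X$ that starts at $0$ and passes through two points $x$ and $hx$ with $h\notin G_0$. Put $Y_t=G_0\,\beta([0,t])$. Only finitely many elements of $G$ move $X$ to a set that meets $X$. So by compactness there is a least $t_0$ such that $Y_{t_0}$ meets its image under some element of $G\setminus G_0$. Clearly $t_0>0$. Let
$$Y=Y_{t_0},\qquad Y^-=\bigcup_{t<t_0}Y_t,\qquad y=\beta(t_0),$$
so that $Y=Y^-\cup G_0y$. By minimality, an element of $G$ that sends a point of $Y^-$ to a point of $Y^-$ belongs to $G_0$. Hence, if an element of $G\setminus G_0$ sends a point of $Y$ to a point of $Y$, then both points lie in the orbit $Gy$.

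If $Y^-$ contains a point $y'$ of $Gy$, choose $g\in G$ with $gy'=y$. In this case $Y\cap Gy=G_0y'\cup G_0gy'$, and the stabilizer of $y'$ lies in $G_0$. If $Y^-$ misses $Gy$, put $y'=y$ and let $g$ generate the stabilizer of $y$, which is a finite group of rotations. In this case $Y\cap Gy=G_0y'$.

In both cases $y\in gY\cap Y$, the group $\Gamma=\langle\rho,g\rangle$ contains the stabilizer of $y'$, and $Y\cap Gy\subset\Gamma y'$. Now suppose that $h\in G\setminus G_0$ and that $hY$ meets $Y$. Then $hk_1y'=k_2y'$ for some $k_1,k_2\in\Gamma$. So $k_2^{-1}hk_1$ fixes $y'$, and $h\in\Gamma$. Since such an $h$ exists, $g\notin G_0$.

\medskip
{\bf Step 2: $\Gamma=G$.}

The set $W=\Gamma Y$ is path-connected, because $\rho Y=Y$ and $gY$ meets $Y$. By Step 1, an element $h\in G$ belongs to $\Gamma$ as soon as $hW$ meets $W$.

Let $v=g(0)\ne0$. The commutator $\rho g\rho^{-1}g^{-1}$ is the translation by $\tau=(\eta-1)v$, so $\Gamma$ contains the translations by $\tau$ and $\eta\tau$. For $j=0,1$, join $0$ to $\eta^j\tau$ in $W$ and repeat this path periodically. This gives a continuous map $c_j:\R\to W$ with $c_j(t)-t\eta^j\tau$ bounded. Given $h\in G$, choose $j$ so that the linear part of $h$ sends $\eta^j\tau$ to a vector not parallel to $\tau$. The map $(s,t)\mapsto c_0(s)-h(c_j(t))$ is then at bounded distance from a linear isomorphism, so it has a zero. Thus $hW$ meets $W$, and $h\in\Gamma$.

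\medskip
{\bf Step 3: $u\in X+X$.}

The group $G=\langle\rho,g\rangle$ contains the half-turn $z\mapsto u-z$, so the linear part of $g$ is not a power of $\eta$. Therefore $g(z)=v-\eta^kz$ with $v\in u+\Lambda_u$. It follows that $G\subset G(v)$, and so $u\in v+\Lambda_v$. Thus $v/u$ is a unit of $\Z[\eta]$ that is congruent to $1$ modulo $1-\eta$. The units are $\pm\eta^j$, and $1-\eta$ does not divide $2$, so $v=\eta^ju$ for some $j$. Since $gX=v-X$ meets $X$, we have $v\in X+X$, and hence $u\in X+X$.

This contradiction proves \eqref{eq:pack} and the lemma.
\end{proof}

Now let $X$ be as in Proposition \ref{prop:sum}. It is compact and path-connected, it satisfies $\eta X=X$, and it contains $0=a+\eta a+\eta^2a$, where $a\in E$. Lemma \ref{lem:cover} gives $\area(X)\ge3\sqrt3/4$. By Lemma \ref{lem:pack}, every $u\notin X+X$ then has $|u|>1$. This proves Proposition \ref{prop:sum}, and with it Theorem \ref{thm:main}.

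\section{Proof of Theorem \ref{thm:sharp}}

The lower bound rests on the fact that two generations of triangles built on $[0,1]$ do not reach the point $i$. We construct a map whose size increases by a factor comparable to $\sigma$ with each generation. It is a sum of monotone maps, whose general relation to quasiconformality is studied in \cite{Kov}. We write $\langle z,w\rangle=\re(z\bar w)$ and $Q^\epsilon=Q+D(0,\epsilon)$.

\begin{lemma}\label{lem:mono}
Let $Q$ be a nonempty compact convex set in the interior of a compact set $N\subset\C$. There are $\kappa>0$ and a $1$-Lipschitz map $g:\C\to\C$ vanishing on $Q$ such that $\langle g(a)-g(b),a-b\rangle\ge0$ for all $a,b$, and
$$\langle g(a)-g(b),a-b\rangle\ge\kappa|a-b|^2\quad\text{unless both $a$ and $b$ lie in $N$.}$$
\end{lemma}

\begin{proof}
The set $Q$ is the intersection of the closed disks containing it. By compactness, finitely many of them, say $D(w_k,r_k)$ for $1\le k\le n$, have an intersection $S$ that lies in the interior of $N$. Let $\theta_k(z)=1-r_k/|z-w_k|$ outside $D(w_k,r_k)$ and $\theta_k=0$ on this disk. Put
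$$g(z)=\frac1n\sum_k\theta_k(z)(z-w_k),\qquad\theta=\frac1n\sum_k\theta_k .$$
Outside $D(w_k,r_k)$, the derivative of $\theta_k(z)(z-w_k)$ is symmetric with eigenvalues $1$ and $\theta_k(z)$. So $g$ is $1$-Lipschitz and
$$\langle g(a)-g(b),a-b\rangle\ge|a-b|^2\int_0^1\theta(b+t(a-b))\,dt\ge0 .$$
Let $2d=\dist(S,\C\setminus N)>0$. The function $\theta$ is continuous, is positive off $S$, and tends to $1$ at infinity. Hence it has a positive lower bound off $S^d$. If $a\notin N$, then $[a,b]$ either misses $S^d$, or has length at least $d$ outside $S^d$ and at most $\diam S^d$ inside it. In either case the integral has a positive lower bound independent of $a$ and $b$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Write $\Psi(A)=\omega A+\bar\omega A$. Then $A\subset\Psi(A)$ and $\Psi(A^\epsilon)=\Psi(A)^{2\epsilon}$. Let $I=[0,1]$ and $\epsilon=1/200$, and define
$$Q_0=I^{\epsilon},\quad N_0=I^{2\epsilon},\quad Q_1=\Psi(I)^{4\epsilon},\quad N_1=\Psi(I)^{5\epsilon},\quad Q_2=\Psi^2(I)^{10\epsilon},\quad N_2=\Psi^2(I)^{11\epsilon}.$$
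The set $\Psi^2(I)=\eta I+I+I+\eta^2I$ lies in the strip $|\im z|\le\sqrt3/2$, so $i\notin N_2$. Let $g_0,g_1,g_2$ be the maps given by Lemma \ref{lem:mono} for these three pairs, with a common constant $\kappa$. Fix $R>1$ with $\Psi(N_2)\subset RQ_0$. Extend the definitions to all $j\in\Z$ by
$$Q_{j+3}=RQ_j,\qquad N_{j+3}=RN_j,\qquad g_{j+3}(z)=Rg_j(z/R).$$
The conclusions of Lemma \ref{lem:mono} hold for every $j$ with the same $\kappa$. Also
$$Q_j\subset N_j\subset\Psi(N_j)\subset Q_{j+1},\qquad\bigcup_jN_j=\C,\qquad\bigcap_jN_j=\{0\}.$$
For $s\ge2$ set
$$f=\sum_{j\in\Z}s^jg_j .$$
We have $|g_j(z)|\le|z|$, and on a given bounded set $g_j$ vanishes for all large $j$. So the series converges locally uniformly. Moreover $f(0)=0$ and $f(Rz)=Rs^3f(z)$. On $Q_{k+1}$ only the terms with $j\le k$ are present, so $f$ is $2s^k$-Lipschitz there.

Let $a\ne b$, and let $k$ be the least index with $a,b\in N_k$. Keeping only the term $j=k-1$, we get
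\begin{equation}\label{eq:lower}
\langle f(a)-f(b),a-b\rangle\ge\kappa s^{k-1}|a-b|^2,\quad\text{and so}\quad|f(a)-f(b)|\ge\kappa s^{k-1}|a-b|.
\end{equation}
Thus $f$ is injective and proper, and hence a homeomorphism of $\C$ onto itself. It preserves orientation because $\langle f(z),z\rangle>0$ for $z\ne0$.

An equilateral triangle with side $[a,b]$ has its vertices in $\Psi(N_k)\subset Q_{k+1}$. Their images therefore have mutual distances at most $2s^k|a-b|$. Comparing with \eqref{eq:lower}, we see that $f\in\F_\sigma$ for $\sigma=2s/\kappa$.

Since $1\in Q_0$, we have $|f(1)|\le2/s$. Since $i\notin N_2$, \eqref{eq:lower} gives $|f(i)|\ge\kappa s^2$. So $M(0,r)/m(0,r)\ge\kappa s^3/2$ for $r=1$, and by self-similarity for all $r=R^{-n}$. For each $\sigma\ge4/\kappa$ we have thus found $f\in\F_\sigma$ with
$$H_f(0)\ge\kappa^4\sigma^3/16 .$$
This settles the lower bound for large $\sigma$. For $\sigma$ in a bounded range we use the map $x+iy\mapsto x+i\sigma y$, which lies in $\F_\sigma$ and has $H_f(0)=\sigma$.
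\end{proof}

\begin{proof}[Proof of the upper bound]
By Theorem \ref{thm:main}, it is enough to show that $H(1+\epsilon)\le1+C\epsilon$ for small $\epsilon\ge0$. Let $f\in\F_{1+\epsilon}$ be defined near $\Delta$, with $f(0)=0$. Write $M=M(0,1)=\max_\Delta|f|$ and $m=m(0,1)$.

Suppose that $a\ne b$ and $c=\omega a+\bar\omega b$ lie in $\Delta$, and put $\zeta=(f(c)-f(b))/(f(a)-f(b))$. Both $|\zeta|$ and $|1-\zeta|$ are within $\epsilon$ of $1$. The circles $C(0,1)$ and $C(1,1)$ cross transversally at $\omega$ and $\bar\omega$, so $\zeta$ is within $C_0\epsilon$ of one of these points, where $C_0$ is absolute. Any two of the triples $(a,b,c)$ can be deformed into each other inside $\Delta$. Hence, for small $\epsilon$, the point is the same for all triples. Replacing $f$ by $\bar f$ if necessary, we assume that it is $\omega$. The function $h(z)=f(z)-f(1)z$ then satisfies $h(0)=h(1)=0$ and
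\begin{equation}\label{eq:approx}
|h(\omega a+\bar\omega b)-\omega h(a)-\bar\omega h(b)|\le\delta,\qquad\text{where }\delta=2C_0\epsilon M,
\end{equation}
whenever the three points lie in $\Delta$.

Let $p$ be a point where $|h|$ attains its maximum over $[0,1]$. Put $v=\min\{p,1-p\}$ and $F(w)=h(p+w)-h(p)$. For $|w|=v$, \eqref{eq:approx} says that $|F(\omega w)-\omega F(w)|\le\delta$. Three applications give $|F(v)+F(-v)|\le3\delta$, that is,
$$|h(p+v)+h(p-v)-2h(p)|\le3\delta .$$
We finish as in the usual stability argument for Jensen's equation. One of $h(p\pm v)$ vanishes, and the other has modulus at most $|h(p)|$. Hence $|h|\le3\delta$ on $[0,1]$.

By \eqref{eq:approx}, $\sup_{\Phi(A)}|h|\le2\sup_A|h|+\delta$ for $A\subset\Delta$. Proposition \ref{prop:three} now gives $|h|\le31\delta$ on $\Delta$. Therefore $M-m\le62\delta=124C_0\epsilon M$, and $M/m\le1+C\epsilon$ for small $\epsilon$.
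\end{proof}

\section{Proof of Theorem \ref{thm:shape}}

We argue as for Theorem \ref{thm:main}, but we no longer count the generations.

\begin{proof}
Put $\mu=1-\lambda$ and $\Psi_\lambda(A)=\lambda A+\mu A$. Since $\lambda$ is not real, $\lambda$ and $\mu$ are linearly independent over $\R$, and $R=|\lambda|+|\mu|>1$. Note that
\begin{equation}\label{eq:disk}
\Psi_\lambda(D(w,t))=D(w,Rt).
\end{equation}
We claim that there is $k=k(\lambda)$ such that $\Delta\subset\Psi_\lambda^k(E)$ for every curve $E\subset\Delta$ joining $0$ to $1$.

Take a path $\gamma:[0,1]\to E$ from $0$ to $1$, and extend it to $\R$ by $\gamma(t+1)=\gamma(t)+1$. Then $|\gamma(t)-t|\le2$, and $\gamma([0,n])$ lies in the sum of $n$ copies of $E$. The set $\Psi_\lambda^{2n+1}(E)$ is a sum of multiples of $E$. At least $n$ of the summands equal $\lambda^{n+1}\mu^nE$, at least $n$ others equal $\lambda^n\mu^{n+1}E$, and all of them contain $0$. Hence
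$$(\lambda\mu)^n\big(\lambda\gamma(s)+\mu\gamma(t)\big)\in\Psi_\lambda^{2n+1}(E)\qquad\text{for }s,t\in[0,n].$$
The map $(s,t)\mapsto\lambda\gamma(s)+\mu\gamma(t)$ is within $2R$ of the isomorphism $(s,t)\mapsto\lambda s+\mu t$, so it maps $\R^2$ onto $\C$. If its value at $(s,t)$ lies in $D(n/2,1)$, then
$$|\lambda(s-n/2)+\mu(t-n/2)|\le1+2R .$$
For $n=n(\lambda)$ large, this forces $s,t\in[0,n]$. Thus $\Psi_\lambda^{2n+1}(E)$ contains the disk $(\lambda\mu)^nD(n/2,1)$, and the claim follows from \eqref{eq:disk}.

Normalize so that $z=f(z)=0$ and $r=1$. The statement \eqref{eq:arc} holds for any homeomorphism. Let $E$ be the arc it provides for $t=R^{-k}$, so that $|f|\le m(0,1)$ on $E$. By the claim, after a rotation and a dilation, $\Psi_\lambda^k(E)\supset D(0,R^{-k})$. Another $k$ steps take this disk to $\Delta$. By \eqref{eq:disk}, all the sets in these two sequences of $k$ steps lie in $\Delta$. The hypothesis shows that each step multiplies the supremum of $|f|$ by at most $2\sigma+1$. So we may take $N(\lambda)=2k$.
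\end{proof}

\section{Proof of Theorem \ref{thm:point}}

We use three classical properties of quasiconformal maps.
\begin{enumerate}
\item[(Q1)] An orientation-preserving quasiconformal map is differentiable with positive Jacobian almost everywhere \cite{V1}.
\item[(Q2)] If $f$ is $K$-quasiconformal in the open disk with center $x$ and radius $t$, then it is quasisymmetric on $D(x,3t/4)$. That is, $|f(a)-f(b)|\le\psi_K(|a-b|/|c-b|)\,|f(c)-f(b)|$ there for $c\ne b$, where $\psi_K$ is an increasing function depending only on $K$ \cite[Theorem 2.4]{V2}.
\item[(Q3)] A homeomorphism that is $K$-quasiconformal off a relatively closed set of finite length is $K$-quasiconformal \cite[Theorem 35.1]{V1}.
\end{enumerate}
A Baire category argument, as in the Looman--Menchoff theorem, reduces Theorem \ref{thm:point} to the following statement.

\begin{proposition}\label{prop:mixed}
Let $f$ be a homeomorphism of an open disk $B$ onto a plane domain, and let $P\subset B$ be relatively closed. Suppose that $f$ is $K$-quasiconformal in each component of $B\setminus P$, and that $\sk(f(T))\le N$ for every equilateral triangle $T\subset B$ with a vertex in $P$. Then $H_f$ is bounded on $P$.
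\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:point} assuming Proposition \ref{prop:mixed}]
Let $\Omega$ be the open set of points near which $f$ is quasiconformal. By (Q1), at almost every $z\in\Omega$ the differential of $f$ is an orientation-preserving linear map in $\F_\sigma$. By \cite[Theorem 2]{AHH} such a linear map has dilatation at most $K(\sigma)$, so $H_f(z)\le K(\sigma)$. By (Q2), $H_f$ is then bounded on $\Omega$. It remains to show that $P=U\setminus\Omega$ is empty.

Let $A_N$ be the set of $z\in U$ with $\dist(z,\C\setminus U)\ge2/N$ such that $\sk(f(T))\le N$ for all equilateral $T$ with a vertex at $z$ and side at most $1/N$. Each $A_N$ is closed. The sets $A_N$, $N=1,2,\dots$, together with the exceptional compact sets $Z_j$, cover $U$. If $P\ne\emptyset$, Baire's theorem gives an open disk $B\subset U$, centered on $P$, such that $P\cap B$ lies in a single $Z_j$ or a single $A_N$. In the first case $f$ is quasiconformal in $B$ by (Q3). In the second case we shrink $B$ to have diameter less than $1/N$. Proposition \ref{prop:mixed} then shows that $H_f$ is bounded on $B$, so again $f$ is quasiconformal in $B$. In both cases the center of $B$ lies in $\Omega$, a contradiction.
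\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
If the conclusion fails, there are $z_n\in P$ and $r_n>0$ with $D(z_n,nr_n)\subset B$ and $M(z_n,r_n)/m(z_n,r_n)\to\infty$. Put
$$f_n(w)=\frac{f(z_n+r_nw)-f(z_n)}{m(z_n,r_n)},\qquad P_n=\frac{P-z_n}{r_n}.$$
Then $f_n$ is defined on $D(0,n)$, and $\sup_\Delta|f_n|\to\infty$. All constructions below take place in a fixed bounded region, and $n$ is large. Points and sets may depend on $n$, but ``bounded'' always means bounded by a constant independent of $n$. We make two observations about a point $p\in P_n$.

\smallskip
(a) \emph{If $f_n$ is bounded at $p$ and on a set $A$, then it is bounded on the images of $A$ under the rotations about $p$ through multiples of $\pi/3$.} Indeed, each rotation through $\pm\pi/3$ multiplies $|f_n-f_n(p)|$ by at most $N$.

\smallskip
(b) \emph{If $d=|x-p|>0$ and $f_n$ is bounded on $D(x,3d/4)$, then it is bounded on $D(p,d)$.} Indeed, $D(x,3d/4)$ contains the arc of $C(p,d)$ with angle $\pi/3$ and midpoint $x$. The ends of this arc form an equilateral triangle with $p$, so $f_n$ is bounded at $p$. Now apply (a) to the arc and use the maximum principle.

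\medskip
{\bf Step 1: $f_n$ is bounded on a disk of fixed radius with center in $D(0,2)$.}

By \eqref{eq:arc} there is a curve $E\subset\Delta$ of diameter $1$ on which $|f_n|\le1$. Choose $x,x'\in E$ with $|x-x'|=1$, and let $\delta=1/20$. If $0<t\le\min\{\delta,\dist(x,P_n)\}$, then $E$ meets $C(x,3t/4)$, so (Q2) shows that $f_n$ is bounded on $D(x,3t/4)$, uniformly in $t$. The same holds at $x'$. Hence we are done if $x$ or $x'$ is at distance at least $\delta$ from $P_n$.

Otherwise let $p$ and $p'$ be points of $P_n$ nearest to $x$ and $x'$. By (b), $f_n$ is bounded on the curve $E'=E\cup[x,p]\cup[x',p']$. We have $\diam E'\le1.1$ and $|p-p'|\ge0.9$. The two points $w_\pm=p+\omega^{\pm1}(p'-p)$ are at distance at least $0.9\sqrt3>1.1+2\delta$ from each other. So $E'$ misses one of the disks $D(w_\pm,\delta)$. By symmetry, say that it misses $D(w_+,\delta)$.

Rotate $E'$ about $p$ through $-\pi/3$. The result misses $D(p',\delta)$ and contains a path from $p$ to $w_-=p'+\omega(p-p')$. The six rotations of this path about $p'$ through multiples of $\pi/3$ form a closed curve that misses $D(p',\delta)$. Its winding number about $p'$ is congruent to $1$ modulo $6$, and so is not zero. By (a), $f_n$ is bounded on this closed curve. By the maximum principle it is bounded on $D(p',\delta)$.

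\medskip
{\bf Step 2: The contradiction.}

Pass to a subsequence along which the disks of Step 1 contain a common disk, with center $x$ say. We may also assume that $\sup_{D(x,t)}|f_n|$ has a limit in $[0,\infty]$ for every rational $t>0$. Let $t_0$ be the supremum of those $t$ for which the limit is finite. Then $0<t_0<\infty$. Along a further subsequence there are points $w_n\to w\in C(x,t_0)$ with $|f_n(w_n)|\to\infty$.

Suppose that $\dist(w,P_n)\ge d>0$ for infinitely many $n$. The disk $D(w,3d/4)$ contains two distinct fixed points of the interior of $D(x,t_0)$, and $f_n$ is bounded at both. By (Q2), for these $n$ the map $f_n$ is bounded on $D(w,3d/4)$. This contradicts the choice of $w_n$.

Hence there are $p_n\in P_n$ with $p_n\to w$. Then $d_n=|x-p_n|\to t_0$, so $f_n$ is bounded on $D(x,3d_n/4)$. By (b) it is bounded on $D(p_n,d_n)$, which contains $w_n$ for large $n$. This is again a contradiction.
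\end{proof}

\section{Appendix: The Sharp Exponent in Hilbert Spaces of Dimension at Least Three}

With a third dimension available, two generations of triangles suffice and no topology is needed. Here $M$ and $m$ are defined by a supremum and an infimum over spheres.

\begin{theorem}
Let $\mathcal H$ be a real Hilbert space of dimension at least three, and let $f$ be an injective map of a domain $U\subset\mathcal H$ into a normed space. If $f$ satisfies \eqref{eq:skew}, then
$$M(z,r)\le\sigma(2\sigma+1)\,m(z,r)$$
for all $z\in U$ and $0<r<\dist(z,\mathcal H\setminus U)$. For each $\sigma\ge4$ there is a homeomorphism of $\mathcal H$ which satisfies \eqref{eq:skew} and has $M(0,r)/m(0,r)=\sigma^2/16$ for all $r>0$.
\end{theorem}

\begin{proof}
Normalize so that $z=0$, $f(0)=0$ and $r=1$. Let $x$ and $y$ be unit vectors. In a suitable three-dimensional subspace, $x=(1,0,0)$ and $y=(\cos\theta,\sin\theta,0)$ with $\theta\in[0,\pi]$. The equation $t^2=1+\cos\theta+t\sin\theta$ has a root $t\le0$, and this root satisfies $t^2\le2$. Put
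$$a_\pm=\tfrac12\big(1,\,t,\,\pm\sqrt{3-t^2}\big).$$
Then $|a_\pm|=|a_\pm-x|=1$, and
$$|a_\pm-y|^2=2-\cos\theta-t\sin\theta=3-t^2=|a_+-a_-|^2 .$$
So the triples $\{0,x,a_\pm\}$ and $\{a_+,a_-,y\}$ span equilateral triangles in the closed unit ball. Hence $|f(a_\pm)|\le\sigma|f(x)|$, and
$$|f(y)|\le|f(a_+)|+\sigma|f(a_+)-f(a_-)|\le\sigma(2\sigma+1)|f(x)| .$$

For the example, split $\mathcal H$ orthogonally as $\mathcal H'\oplus\R$ and write $x=(x',x_0)$. Let $s=\sigma/4$ and $f(x)=(x',\varphi(x_0))$, where $\varphi(t)=t/s$ for $t\ge0$ and $\varphi(t)=st$ for $t\le0$. This map is $s$-bi-Lipschitz, and $M(0,r)/m(0,r)=s^2$. By homogeneity it suffices to check \eqref{eq:skew} for a triangle $abc$ of side $1$. Let $|f(a)-f(b)|$ be the smallest of the three image distances.

{\bf Case 1:} $|f(a)-f(b)|\ge1/4$. Then the skew is at most $4s=\sigma$.

{\bf Case 2:} $|f(a)-f(b)|<1/4$. Then $|a'-b'|<1/4$, so we may assume that $b_0-a_0>\sqrt{15}/4$. Since $\varphi$ does not contract the negative half-line, $a_0>-1/4$, and so $b_0>0$. We have $c=(a+b)/2+(\sqrt3/2)w$, where $w$ is a unit vector orthogonal to $b-a$. Bessel's inequality gives $|w_0|\le|a'-b'|<1/4$. Therefore
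$$c_0>-\frac14+\frac{\sqrt{15}}8-\frac{\sqrt3}8>0 .$$
It follows that $|f(c)-f(b)|\le1$ and $|f(c)-f(a)|\le5/4$. Since $|f(a)-f(b)|\ge1/s$, the skew is at most $5s/4\le\sigma$.
\end{proof}

\end{document}
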